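# A double-counting proof of the Kawałek–Weiß theorem on symmetric modular circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawałek and Weiß proved that small symmetric $\mathrm{AND}_d\circ\mathrm{MOD}_p\circ\mathrm{MOD}_q$ circuits compute periodic functions, and so need exponential size to compute AND when $d$ is fixed. We prove a stronger form of their theorem in about a page, by applying one double count twice. The proof uses no outside result. The same argument handles composite moduli and gives Pago's lower bound for symmetric $\mathrm{MOD}_m$ circuits of any depth.

## 1. Introduction

### Definitions

A $\mathrm{MOD}_m$ gate adds its Boolean inputs, counting multiple wires, and outputs 1 if the sum modulo $m$ lies in the gate's accepting set. An $\mathrm{AND}_d\circ\mathrm{MOD}_p\circ\mathrm{MOD}_q$ circuit has three layers, listed from the inputs to the output: AND gates of fan-in at most $d$, then $\mathrm{MOD}_p$ gates, then one $\mathrm{MOD}_q$ gate. The *size* of a circuit is its number of non-input gates. Throughout, $d\ge1$ and logarithms are to base 2.

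An *automorphism* of a circuit is a permutation of its gates that maps inputs to inputs, fixes the output, and preserves gate operations and wire multiplicities. A circuit is *symmetric* if every permutation of its $n$ inputs extends to an automorphism.

The output of a symmetric circuit is a function $f(w)$ of the number $w$ of ones in the input. It has *period* $N$ if $f(w)=f(w+N)$ whenever $0\le w\le n-N$. The function $\mathrm{AND}_n$ has no period $N$ with $1\le N\le n$.

### Previous results

The Constant Degree Hypothesis of Barrington, Straubing and Thérien [1] says that, for fixed $d,m$ and a fixed prime $q$, every $\mathrm{AND}_d\circ\mathrm{MOD}_m\circ\mathrm{MOD}_q$ circuit for $\mathrm{AND}_n$ has size $2^{\Omega(n)}$. Kawałek and Weiß proved it for symmetric circuits with $m$ prime. Their main theorem is the following.

**Theorem A** ([4, Theorem 1]). *Let $p,q$ be primes, $n\ge13$ and $1\le d\le n$. A function computed by an $n$-input symmetric $\mathrm{AND}_d\circ\mathrm{MOD}_p\circ\mathrm{MOD}_q$ circuit of size $s<2^{n/9}$ has period $p^{k_p}q^{k_q}$ whenever $p^{k_p}>d$ and $q^{k_q}>\log s+1$.*

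They deduce that $\mathrm{AND}_n$ needs size at least $2^{n/(2pqd)}$ when $n$ is large and $d\le\sqrt n$ [4, Theorem 2]. Their proof has three stages:

1. It determines the symmetries of each $\mathrm{MOD}_p$ gate, using bounds on the orders of primitive permutation groups.
2. It rewrites the circuit, using the Degree Decreasing Lemma of Grolmusz and Tardos [3] and a new symmetric version of that lemma.
3. It evaluates the rewritten circuit as a sum of products of multinomial coefficients and analyses their periods.

Two later papers treat symmetric modular circuits by other methods.

Pago [6] proves the optimal lower bound $2^{\Omega(n^{1/r}\log n)}$ for symmetric $\mathrm{MOD}_m$ circuits of any depth computing $\mathrm{AND}_n$, where $m$ has $r\ge2$ distinct prime divisors. His is the simplest earlier method that I know. It makes the circuit rigid and applies the support theorem, which rests on the classification of subgroups of small index in $S_n$ [2, Theorem 5.2B]. It then tracks periods through the circuit, using minimal supports and the periods of binomial coefficients.

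Krishan and Sarma [5] obtain the bound $2^{\widetilde\Omega(n^{1/O(h)})}$ at depth $h$. They approximate the circuit by a symmetric torus polynomial and invoke a degree lower bound.

Both later bounds concern wider classes of circuits, and neither is of the form $2^{\Omega(n)}$.

### What is new

The main contribution is a short, self-contained proof of the following theorem.

**Theorem 1.** *Let $p,q$ be primes, let $P>d$ be a power of $p$, and let $Q$ be a power of $q$. If a symmetric $\mathrm{AND}_d\circ\mathrm{MOD}_p\circ\mathrm{MOD}_q$ circuit has fewer than $\binom{PQ}{Q}$ gates in its middle layer, then the function it computes has period $PQ$.*

This contains Theorem A. Choosing one point from each of $Q$ blocks of size $P$ shows that
$$\binom{PQ}{Q}\ \ge\ P^Q\ \ge\ 2^Q, \tag{1}$$
and $2^Q>s$ when $Q>\log s+1$. The hypotheses $n\ge13$ and $s<2^{n/9}$ are not needed, and $p=q$ is allowed. The bound for AND also improves.

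**Corollary 2.** *If $d\le n/p$, then every symmetric $\mathrm{AND}_d\circ\mathrm{MOD}_p\circ\mathrm{MOD}_q$ circuit for $\mathrm{AND}_n$ has size greater than $(d+1)^{n/(pqd)}$.*

The proofs in [4, 6] show that the stabiliser of a gate contains a large symmetric group. We avoid that step. We permute only the $PQ$ inputs that must be flipped to test the period, and we ask only whether a stabiliser is *transitive* on them. Because their number is divisible by $P$ and by $Q$, transitivity already forces the cancellations we need. No structure theorem for permutation groups, circuit rewriting, or congruence for binomial coefficients is used.

Sections 2 and 3 contain the whole proof. Section 4 uses the same two lemmas to recover Pago's bound. It also proves the Constant Degree Hypothesis for symmetric circuits with arbitrary $m$, which to my knowledge is new.

The double count is classical. Rivest and Vuillemin [7] used it, for orbits of Boolean vectors under a transitive group of prime-power degree, in their theorem on evasiveness. Here it is applied to orbits of gates. Grouping the predecessors of a gate into orbits is standard in work on symmetric circuits, and deriving the AND bound from a period follows [3, 4].

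## 2. Two lemmas on orbits

Fix a symmetric circuit and integers $N\ge2$ and $0\le w\le n-N$. We want to compare $f(w)$ with $f(w+N)$.

Choose a set $W$ of $N$ inputs. Let $a$ be an assignment that is 0 on $W$ and has $w$ ones outside $W$. Let $b$ be obtained from $a$ by setting all of $W$ to 1.

Let $G$ be the group of all automorphisms of the circuit that fix every input outside $W$. Since the circuit is symmetric, $G$ induces every permutation of $W$. For a gate $g$, let $G_g$ be its stabiliser in $G$. For a subgroup $K\le G$, write $K\cdot g$ for the orbit of $g$ under $K$. Call a gate $g$

- *steady* if $g(a)=g(b)$;
- *transitive* if $G_g$ acts transitively on $W$.

The output gate is transitive, since its stabiliser is $G$. To prove that $N$ is a period, we must show that the output gate is steady.

**Lemma 3.** *Let $g$ be a $\mathrm{MOD}_m$ gate. Suppose that, for every gate $h$ feeding $g$, either $h$ is steady or $m$ divides $|G_g\cdot h|$. Then $g$ is steady.*

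*Proof.* Gates in the same $G$-orbit have the same value at $a$. This holds for inputs because $a$ is constant on $W$, and it follows for the other gates by induction on depth. The same is true at $b$.

Split the gates feeding $g$ into $G_g$-orbits. All gates in an orbit $G_g\cdot h$ send the same number $\mu$ of wires to $g$. When $a$ is replaced by $b$, the contribution of this orbit to the sum at $g$ therefore changes by
$$\mu\,|G_g\cdot h|\,\bigl(h(b)-h(a)\bigr).$$
By hypothesis this is $0$ modulo $m$. ∎

**Lemma 4.** *Let $h$ be a gate, and let $U\subseteq W$ be a set that $G_h$ maps to itself. Then:*

*(i) $|G\cdot h|\ge\binom{N}{|U|}$;*

*(ii) for every transitive gate $g$, the number $N$ divides $|U|\,|G_g\cdot h|$.*

*Proof.* For $\gamma\in G$, attach the set $\gamma U$ to the gate $\gamma h$. This is well defined: if $\gamma h=\delta h$, then $\delta^{-1}\gamma\in G_h$, so $\gamma U=\delta U$. Every $|U|$-element subset of $W$ is attached to some gate of $G\cdot h$, which proves (i).

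For (ii), count the pairs $(x,h')$ such that $h'\in G_g\cdot h$ and $x$ lies in the set attached to $h'$. There are $|U|\,|G_g\cdot h|$ such pairs. The group $G_g$ permutes them and is transitive on $W$, so each of the $N$ points of $W$ occurs in equally many pairs. ∎

## 3. Proof of the main theorem

*Proof of Theorem 1.* Use the setting of Section 2 with $N=PQ$. (If $PQ>n$, there is nothing to prove.)

**Step 1: every transitive gate $g$ of the middle layer is steady.**

Let $h$ be an AND gate feeding $g$, and let $U$ be the set of inputs in $W$ that $h$ reads. The group $G_h$ maps $U$ to itself.

If $U$ is empty, then $h$ is steady. Otherwise $0<|U|\le d<P$. By Lemma 4(ii), $P$ divides $|U|\,|G_g\cdot h|$. Since $P$ is a power of $p$ that does not divide $|U|$, the prime $p$ divides $|G_g\cdot h|$.

By Lemma 3, $g$ is steady.

**Step 2: the output gate $g$ is steady.**

Let $h$ be a gate feeding $g$. If $h$ is transitive, then it is steady by Step 1.

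Otherwise let $U$ be a smallest orbit of $G_h$ on $W$, so that $0<|U|\le N/2$. The orbit $G\cdot h$ lies in the middle layer, so Lemma 4(i) and the hypothesis give
$$\binom N{|U|}\ \le\ |G\cdot h|\ <\ \binom NQ .$$
As $\binom Nj$ increases for $j\le N/2$, it follows that $|U|<Q$. By Lemma 4(ii), $Q$ divides $|U|\,|G_g\cdot h|$. Hence $q$ divides $|G_g\cdot h|$.

By Lemma 3, $g$ is steady. That is, $f(w)=f(w+PQ)$. ∎

*Proof of Corollary 2.* Let $P$ be the least power of $p$ exceeding $d$, so $d+1\le P\le pd\le n$. Let $Q\ge1$ be the largest power of $q$ with $PQ\le n$, so $Q>n/(qP)\ge n/(pqd)$. Since $\mathrm{AND}_n$ does not have period $PQ$, Theorem 1 and (1) show that the size is at least $P^Q>(d+1)^{n/(pqd)}$. ∎

If $n\ge p^2$, then $d\le\sqrt n$ implies $d\le n/p$. So Corollary 2 contains Theorem 2 and Corollary 3 of [4].

*Remark.* Kawałek and Weiß also state a bound of $2^{\sqrt n}$ for $d\le n-\sqrt n$. For large $n$ this follows too. Let $k\ge1$ be the largest number of distinct inputs read by an AND gate, and put $k_0=\lceil 2\sqrt n/\log n\rceil$. If $k\ge k_0$, symmetry gives at least $\binom nk\ge\binom n{k_0}\ge n^{k_0/2}\ge2^{\sqrt n}$ AND gates. If $k<k_0$, Corollary 2 with $d=k$ gives size at least $2^{\sqrt n\log n/(2pq)}\ge 2^{\sqrt n}$.

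## 4. Composite moduli and arbitrary depth

Primality was used only to pass from the conclusion of Lemma 4(ii) to the divisibility of an orbit size. For general $m\ge2$ and $k\ge1$, put
$$L(m,k)=m\prod_{p\mid m}p^{\lfloor\log_pk\rfloor},$$
where the product is over the primes dividing $m$. The same quantity appears in [6] as a period of binomial coefficients. For positive integers $u,z$,
$$u\le k\ \text{ and }\ L(m,k)\mid uz\quad\Longrightarrow\quad m\mid z, \tag{2}$$
because the exponent of $p$ in $u$ is at most $\lfloor\log_pk\rfloor$.

**Theorem 5.** *Let $N$ be a positive multiple of $L(m,k)$, and let $C$ be a symmetric circuit of size less than $\binom N{k+1}$. The function computed by $C$ has period $N$ in each of the following cases:*

*(a) all non-input gates of $C$ are $\mathrm{MOD}_m$ gates, and the depth is arbitrary;*

*(b) $C$ is an $\mathrm{AND}_d\circ\mathrm{MOD}_{m'}\circ\mathrm{MOD}_m$ circuit, where $m'\ge2$ and $L(m',d)$ divides $N$.*

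*Proof.* Use the setting of Section 2. Let $h$ be a gate that is not transitive, and let $U$ be a smallest orbit of $G_h$ on $W$. If $h$ is an input, then it lies in $W$ and $|U|=1$. Otherwise $|U|\le N/2$, and Lemma 4(i) gives $\binom N{|U|}<\binom N{k+1}$. In both cases $1\le|U|\le k$.

By Lemma 4(ii) and (2), $m$ divides $|G_g\cdot h|$ for every transitive gate $g$. Lemma 3 now gives:

> (∗) A transitive $\mathrm{MOD}_m$ gate is steady if all the transitive gates feeding it are steady.

(a) A transitive input lies outside $W$, because $N\ge2$, so it is steady. By (∗) and induction on depth, every transitive gate is steady. In particular the output is steady.

(b) Let $g$ be a transitive middle gate and $h$ an AND gate feeding it. If $h$ reads no input of $W$, it is steady. Otherwise it reads between 1 and $d$ of them, and Lemma 4(ii) and (2) show that $m'$ divides $|G_g\cdot h|$. So $g$ is steady by Lemma 3, and the output is steady by (∗). ∎

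**Corollary 6** (Pago [6]). *Fix $m$ with exactly $r\ge2$ distinct prime divisors. Symmetric $\mathrm{MOD}_m$ circuits for $\mathrm{AND}_n$, of any depth, have size $2^{\Omega(n^{1/r}\log n)}$.*

*Proof.* Let $n$ be large and put $k=\lfloor(n/m)^{1/r}\rfloor$, so that $L(m,k)\le mk^r\le n$. Let $N$ be the largest multiple of $L(m,k)$ that is at most $n$. Then $N>n/2$. By Theorem 5(a), the size is at least
$$\binom N{k+1}\ \ge\ \Bigl(\frac n{2(k+1)}\Bigr)^{k+1}=2^{\Omega(n^{1/r}\log n)}.\qquad∎$$

Pago's explicit binomial bound has $n$ as its upper entry where ours has $N>n/2$. This affects only a lower-order term of the exponent.

**Corollary 7** (the Constant Degree Hypothesis for symmetric circuits). *Let $q$ be prime, let $m\ge2$ be arbitrary, and put $M=L(m,d)$. For $n\ge qM$, every symmetric $\mathrm{AND}_d\circ\mathrm{MOD}_m\circ\mathrm{MOD}_q$ circuit for $\mathrm{AND}_n$ has size greater than $M^{n/(qM)}$. For fixed $d,m,q$, this is $2^{\Omega(n)}$.*

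*Proof.* Let $Q$ be the largest power of $q$ with $MQ\le n$. Then $Q\ge q$, $Q>n/(qM)$ and $L(q,Q-1)=Q$. Apply Theorem 5(b) with output modulus $q$, middle modulus $m$, $k=Q-1$ and $N=MQ$. Since $\mathrm{AND}_n$ does not have period $N$, the size is at least $\binom{MQ}Q\ge M^Q>M^{n/(qM)}$. ∎
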